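\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\op}{\texttt{(}}
\newcommand{\cl}{\texttt{)}}
\newcommand{\For}{\operatorname{For}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}
\newtheorem*{wrn}{Warning}

\title{A bounded differences inequality for random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the uniform planar graph on $n$ labeled vertices satisfies a bounded differences inequality. Consider any graph parameter that varies by at most one when an edge or an isolated vertex is deleted, or when two vertices are identified. It deviates from its mean by~$t$ with probability at most $2\exp(-ct^2/n)$, where $c$ is an absolute constant. The parameter need not be local or additive, the bound holds for every~$t$, and the order~$n$ is optimal. The same holds for connected and $2$-connected planar graphs, and for $3$-connected plane maps with $n$ edges.

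The proof starts from a cut-and-sew operation on plane maps whose expected cost is bounded. We then show that Gaussian concentration survives the passage from $3$-connected components to whole graphs, although the sizes of these components have infinite variance.
\end{abstract}

\section{Introduction}

The slit-slide-sew bijections of Bettinelli~\cite{Bet} turn a uniform plane map into another uniform plane map by cutting it along a path and gluing it back, all the rest being left in place. For planar structures, such surgery is a natural substitute for resampling one coordinate in a product space. In the present work, we use it to obtain what resampling classically gives, namely concentration of measure. We do so for the uniform planar graph of~\cite{DVW,MSW}, which comes with neither an embedding nor independent coordinates.

Graphs are finite and considered up to isomorphism. An \emph{elementary operation} consists in deleting an edge, deleting an isolated vertex, identifying two vertices, or in the inverse of one of these. We let $\delta(G,G')$ be the least number of elementary operations leading from~$G$ to~$G'$. The intermediate graphs are arbitrary and may have loops or multiple edges. A real function~$f$ on a set of graphs is \emph{Lipschitz} if $|f(G)-f(G')|\le\delta(G,G')$.

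\begin{thm}[Concentration for planar graphs]\label{main}
There is a constant $c>0$ with the following property. Let $G_n$ be uniform among the simple planar graphs with vertex set $\{1,\dots,n\}$, or among the connected ones, or among the $2$-connected ones. Then, for every Lipschitz function~$f$ and every $t\ge0$,
\begin{equation}\label{eqmain}
\P\big(|f(G_n)-\E f(G_n)|\ge t\big)\le 2\exp(-ct^2/n).
\end{equation}
\end{thm}

The number of edges is Lipschitz, and it is asymptotically normal with linear variance~\cite{GN}. The order~$n$ in~\eqref{eqmain} is thus optimal.

Two graphs at distance~$r$ become isomorphic after deletion of at most $2r$ vertices from each. Up to a factor~$4$, the theorem therefore covers every parameter that varies by at most one when a vertex is deleted. These are the parameters to which the vertex exposure martingale applies in the Erd\H os--R\'enyi graph~\cite{SS}. Examples are the independence number, the matching number, the feedback vertex number, the maximal number of vertex-disjoint copies of a given graph, and the number of adjacency eigenvalues below a given level. The domination number and the number of vertices with degree in a given set are also Lipschitz up to an absolute factor.

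On the way, we obtain the same inequality for graphs of convex polyhedra.

\begin{thm}[Concentration for $3$-connected maps]\label{main3}
Fix $x>0$. Let $G_n$ be the graph of a rooted $3$-connected plane map with $n$ edges, chosen with probability proportional to $x^{\#\mathrm{vertices}}$. Then~\eqref{eqmain} holds with a constant~$c$ depending only on~$x$.
\end{thm}

Since~\eqref{eqmain} concerns all Lipschitz functions, it also describes the geometry of the set of planar graphs.

\begin{cor}[Isoperimetry and stability]\label{cor}
Let $G_n$ be as in Theorem~\ref{main}. The following holds with absolute constants $c$ and~$C$.
\begin{enumerate}[label=(\textit{\roman*})]
\item If a set $\mathcal S$ of graphs satisfies $\P(G_n\in\mathcal S)\ge e^{-h}$, then $\P\big(\delta(G_n,\mathcal S)\ge C\sqrt{nh}+t\big)\le 2e^{-ct^2/n}$.
\item A random graph~$G'$ whose law has relative entropy~$h$ with respect to that of~$G_n$ can be coupled with~$G_n$ so that $\E\,\delta(G',G_n)\le C\sqrt{nh}$.
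\item If the law of~$G'$ is that of~$G_n$ weighted by $e^{\beta f}$, with $f$ Lipschitz, then there is a coupling with $\E\,\delta(G',G_n)\le C|\beta|\,n$.
\end{enumerate}
\end{cor}

\bigskip
The proof has two main steps. The first one deals with maps. A slit between two typical points has length of order $n^{1/4}$, so that a martingale with $n$ such steps would only give a variance bound of order $n^{3/2}$. We rather cut out the region encoded by a subtree of a blossoming tree, sew up the wound, and insert the region elsewhere. For a random subtree, the cut has bounded expected length. The revealing process may still reach states where this surgery is expensive. We make them unlikely by a preliminary cut, and absorb them through a recursive inequality on moments.

The second step goes from $3$-connected maps to graphs. The largest $3$-connected component of~$G_n$ has size fluctuations of order~$n^{2/3}$ (see~\cite{Stu}), and polynomially unlikely events may break it into several macroscopic pieces. No Gaussian bound thus holds for the component sizes. The point is that a Lipschitz function hardly sees these sizes: two components of sizes~$a$ and~$b$ can be traded for one of size $a+b$ at cost $O(\sqrt{a+b})$. We show that this trading property and concentration, taken together, are inherited through tree-like decompositions.

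\paragraph{Related works.}
The bounded differences inequality for product measures is presented in~\cite{McD}. Analogs are known for random regular graphs~\cite{Wor} and for functions of trees with given degrees~\cite{GIKM}. For planar structures, the published results we know of treat particular parameters. Gim\'enez and Noy~\cite{GN} obtained the asymptotic number of planar graphs and the limit law of the number of edges. Concentration of degree counts was proved by Panagiotou and Steger~\cite{PS} through Boltzmann samplers, and concentration of submap counts in triangulations by Gao and Wormald~\cite{GW}. Chapuy, Fusy, Gim\'enez and Noy~\cite{CFGN} carried deviation bounds for the diameter from maps to graphs. Stufler~\cite{Stu} proved quenched local convergence, which gives a law of large numbers for bounded local statistics.

We borrow from~\cite{Fus,Stu} the description of planar graphs by nested branching processes, and from Fusy, Poulalhon and Schaeffer~\cite{FPS} the encoding of $3$-connected maps by binary trees. Our transfer operation is modeled on the transfer bijections of~\cite{Bet}, but it is performed on the encoding and we use no result of that paper.

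\paragraph{Structure.}
Section~\ref{secprel} introduces the property that we carry through the proof. Section~\ref{secforest} establishes concentration for forests of words, and Section~\ref{secclose} deduces Theorem~\ref{main3}. Section~\ref{seclink} treats tree-like decompositions in general. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{secgraphs}. Section~\ref{secopen} lists some questions.

\begin{wrn}
The positive constants $c$ and~$C$, and those implied by $O(\cdot)$, may change from line to line and depend on the random family under study. They never depend on the size, on the function~$f$, or on the deviation~$t$. We write $u_n\asymp v_n$ if $cv_n\le u_n\le Cv_n$ for all large~$n$.
\end{wrn}

\section{Preliminaries}\label{secprel}

We allow the edges of a graph to be of three kinds, called \emph{ordinary edges}, \emph{slots} and \emph{plugs}. The distance~$\delta$ is defined as before. A Lipschitz function on a subset of a metric space extends to the whole space, and we make such extensions without further notice. Disjoint union is denoted by~$\sqcup$, and the terms of a union of random graphs are independent unless otherwise stated. If $f$ is Lipschitz, so is $f(\,\cdot\sqcup H)$ for any graph~$H$.

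For a real random variable~$Z$, we write
\[
Z\preceq n\qquad\text{if}\qquad \P(|Z|\ge t)\le C\exp\big(-ct^2/(n+1)\big)\quad\text{for all }t\ge0.
\]
This is equivalent to $\|Z\|_p\le C\sqrt{p(n+1)}$ for all $p\ge4$. For centered~$Z$, it is equivalent to $\E e^{\lambda Z}\le e^{C\lambda^2(n+1)}$ for all real~$\lambda$, and the prefactor in the tail bound may then be taken equal to~$2$. The relation is preserved by adding a bounded number of such variables, and by a change of probability with bounded density. We use the inequalities of Azuma, Bennett and Bernstein, including the martingale form of the latter; see~\cite{McD2}.

\begin{defi}
A sequence $(X_n)_{n\ge0}$ of random graphs is \emph{good} if, uniformly over Lipschitz functions~$f$,
\begin{align}
&f(X_n)-\E f(X_n)\preceq n,\tag{G1}\label{G1}\\
&\E f(X_a\sqcup X_b)=\E f(X_{a+b})+O\big(\sqrt{a+b+1}\big).\tag{G2}\label{G2}
\end{align}
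\end{defi}

When finitely many terms of a sequence are undefined, we take arbitrary fixed graphs for them.

\begin{lem}\label{basic}
Let $(X_n)$ be good and $f$ be Lipschitz.
\begin{enumerate}[label=(\textit{\roman*})]
\item\label{b1} If $Y=X_{a_1}\sqcup\dots\sqcup X_{a_J}$, then $f(Y)-\E f(Y)\preceq\sum_i(a_i+1)$.
\item\label{b2} If moreover the $a_i$ are positive with sum~$a$, then $\E f(Y)=\E f(X_a)+O(\sqrt{Ja})$.
\item\label{b3} We have $\E\,\delta(X_n,\varnothing)=O(n+1)$ and $\E f(X_m)=\E f(X_n)+O(|m-n|+\sqrt{n+1})$.
\end{enumerate}
Furthermore, if a sequence $(R_n)$ satisfies~\eqref{G2} and $f(X'_n)-\E f(R_n)\preceq n$ uniformly in~$f$, then $(X'_n)$ is good.
\end{lem}

\begin{proof}
For~\ref{b1}, integrate the exponential moment one term at a time. For~\ref{b2}, merge the terms two by two, in successive rounds. By the Cauchy--Schwarz inequality, round~$l$ costs $O(\sqrt{2^{-l}Ja})$. Taking all the~$a_i$ equal to~$1$ gives the first part of~\ref{b3}, and the second part follows from~\eqref{G2}. In the last statement, \eqref{G1} is immediate and $\E f(X'_n)=\E f(R_n)+O(\sqrt{n+1})$. We get~\eqref{G2} by replacing one term at a time.
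\end{proof}

In particular, goodness is preserved by changes of law with bounded density, by modifications at bounded distance, and by shifting the index by a constant. It is also preserved by a transformation of graphs that commutes with~$\sqcup$ and multiplies distances by at most a constant. We will need one more stability property.

\begin{lem}[Gathering a few pieces]\label{gather}
Let $(X_n)$ be good. Let $\xi_1,\xi_2,\dots$ be i.i.d.\ positive integers with $\P(\xi_1=a)\asymp a^{-\gamma}$. Let $(J,b)$ be an independent pair of nonnegative integers such that $\P(J\ge1)>0$ and $Z=J+b$ has an exponential tail. Let $Y$ be a random graph within distance $C(1+Z)$ of $X_{\xi_1}\sqcup\dots\sqcup X_{\xi_J}$, and set $|Y|=b+\xi_1+\dots+\xi_J$. Then $\P(|Y|=n)\asymp n^{-\gamma}$, and the laws of~$Y$ given $|Y|=n$ form a good sequence.
\end{lem}

\begin{proof}
Fixing $J\ge1$, $b$ and $\xi_2,\dots,\xi_J$ gives the lower bound. If $|Y|=n$ and $Z=z\le n/2$, some~$\xi_i$ is at least $n/(2z)$, and its value is determined by the others. Hence
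\[
\P(|Y|=n,\ Z=z)\le Cz^{\gamma+1}n^{-\gamma}\,\P(Z=z),
\]
which also holds trivially for $z>n/2$. This gives the upper bound. It also shows that, given $|Y|=n$, the variable~$Z$ has an exponential tail uniformly in~$n$. Thus $Z\le\sqrt{Zn}\preceq n$.

Given $J$, $b$ and the~$\xi_i$, Lemma~\ref{basic} shows that $f(X_{\xi_1}\sqcup\dots\sqcup X_{\xi_J})$ has fluctuations $\preceq n$ and mean $\E f(X_n)+O(\sqrt{(Z+1)(n+1)})$. Therefore $f(Y)-\E f(X_n)\preceq n$.
\end{proof}

\section{Exchanging subtrees in a forest}\label{secforest}

\subsection{Forests of words}

A \emph{word} is a sequence of distinct letters, each of which is an opening or a closing parenthesis. Its \emph{height} is the number of opening letters minus the number of closing ones. Parentheses are matched in the usual way, and $\nu(A)$ denotes the number of unmatched letters of the word~$A$.

With a collection of words on disjoint sets of letters, we associate the set of its \emph{relations}: the pairs of consecutive letters, the matched pairs, and the unmatched letters. The distance between two collections is the size of the symmetric difference of these sets. In this section, ``Lipschitz'' refers to this distance. Our basic surgery is the following one.

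\begin{lem}[Exchanging two factors]\label{exchange}
If $A$ and~$B$ have height~$2$, the collections $\{PAQ,B\}$ and $\{PBQ,A\}$ are at distance $O(\nu(A)+\nu(B))$.
\end{lem}

\begin{proof}
The unmatched letters of~$A$ read $\cl^a\op^{a+2}$ and those of~$B$ read $\cl^b\op^{b+2}$. Let $i>\max(a,b)$. In both $PAQ$ and $PBQ$, the $i$-th last unmatched opening letter of~$P$ is matched with the $(i+2)$-th unmatched closing letter of~$Q$. If only one of these two letters exists, it is unmatched in both words. So only $O(a+b+1)$ letters change partners. Only $O(1)$ consecutive pairs change.
\end{proof}

We now consider labeled \emph{items} of four \emph{species}. Each item has its own letters, arranged in a \emph{pattern} that may contain \emph{holes}~$\square$:
\[
\begin{array}{c|c|c}
\text{species}&\text{pattern}&\text{arity}\\\hline
\mathsf s&\op\op&0\\
\mathsf b_0&\cl\ \op\op\ \op\op\ \cl&0\\
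\mathsf b_1&\cl\ \cl\square\square\cl\ \op\op\ \cl\qquad\text{or}\qquad\cl\ \op\op\ \cl\square\square\cl\ \cl&2\\
\mathsf b_2&\cl\ \cl\square\square\cl\ \cl\square\square\cl\ \cl&4
\end{array}
\]
An item of species~$\mathsf s$ is a \emph{stem}, and an item of arity~$0$ is a \emph{leaf}. The $d_u$ holes of an item~$u$ are numbered. Patterns are random and independent: we choose between the two forms of~$\mathsf b_1$ with a fair coin, and we put the numbered holes in uniformly random order. When each hole is given height~$2$, every pattern has height~$2$. Moreover, the height of the prefix preceding the hole with a given number is a symmetric random variable with values in $\{-2,0,2\}$. We call it the \emph{offset} of the hole.

Consider $N$ items with $k=N-\sum_ud_u\ge1$, and a \emph{context}, that is, a fixed collection of words on other letters, containing $k$ \emph{root holes}. A \emph{forest} is a way of putting one item in each of the $N$ holes without creating a cycle. Substituting the patterns produces a collection of words, which we identify with the forest. The word of any subtree has height~$2$. The forest is \emph{free} if each root hole is alone in its word and there are no other words. A \emph{uniform forest} is chosen uniformly at random, independently of the patterns.

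By Lemma~\ref{exchange}, detaching a subtree~$T$ and leaving a spare stem in its place costs $O(\nu(T))$. Swapping two disjoint subtrees $T$ and~$T'$ costs $O(\nu(T)+\nu(T'))$. Detaching all the items, from the leaves to the roots, shows that a Lipschitz function varies by $O(N)$ over all forests and patterns.

By the cycle lemma, the number of forests is $k\,(N-1)!$, whatever the arities. Applying this formula after removing some items gives the following facts on a uniform forest with $N\ge2$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A given root hole contains the item~$u$ with probability $\dfrac{k-1+d_u}{k(N-1)}$.
\item\label{F2} Let $T$ be a tree made of $m<N$ items. It is the subtree in a given hole of an item $u\notin T$ with probability $(N-1-m)!/(N-1)!$. It is the subtree in a given root hole with $1-1/k$ times this probability.
\end{enumerate}

\subsection{Detaching a random subtree}

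Take items with $\sum_u(d_u-1)<0$, in uniformly random order. Exactly one initial segment of this sequence lists the items of a tree in depth-first order, the holes being visited according to their numbers. We call this tree the \emph{first tree}.

\begin{prop}\label{cost}
The first tree~$T$ satisfies $\E\,\nu(T)\le C$. The trees $T_1,\dots,T_k$ in the root holes of a uniform forest satisfy $\E\sum_i\nu(T_i)\le C(k+\sqrt N)$.
\end{prop}

\begin{proof}
The quantity $\nu(T)$ is at most a constant times one plus the largest absolute value of a sum of offsets along a branch. Let $T$ have depth~$H$ and $\ell$ leaves, hence at most $2\ell$ items. Offsets along a branch are independent, bounded and centered, so that, averaging over the patterns only,
\begin{equation}\label{eqnu}
\E[\nu(T)\mid\text{shape}]\le C\big(1+\sqrt{H\log(2\ell)}\big).
\end{equation}

Let $Y_i$ be the number of empty holes after $i$ items of the first tree have been read, with $Y_0=1$. As long as $Y_i\ge1$, the unread items satisfy $\sum(d_u-1)<0$. Thus $Y$, stopped at~$0$, is a nonnegative supermartingale, and its maximum satisfies $\P(Y^*\ge y)\le1/y$. Each ancestor of an item has another hole, with a larger or a smaller number. Hence $H\le Y^*+\tilde Y^*$, where $\tilde Y^*$ is defined with the reversed numbering and has the same law as~$Y^*$. In particular $\E H^{3/4}\le C$.

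Next, for $Y_i\ge1$,
\[
\sqrt{Y_{i+1}}\le\sqrt{Y_i}+\frac{Y_{i+1}-Y_i}{2\sqrt{Y_i}}-\frac{\mathbf 1_{\{Y_{i+1}=Y_i-1\}}}{8Y_i^{3/2}}.
\]
Summing and taking expectations gives $\E[\ell/(Y^*)^{3/2}]\le8$. Together with the tail of~$Y^*$, this bounds each moment of $\log(2\ell)$. The first claim follows from~\eqref{eqnu} and H\"older's inequality with exponents $3/2$ and~$3$.

We turn to the second claim. If $k\ge2$ and $z$ is a leaf, \ref{F2} shows that $T_i$ conditioned on $z\notin T_i$ is the first tree of the items other than~$z$. So $\E[\nu(T_i)\mathbf 1_{\{z\notin T_i\}}]\le C$. Averaging over~$z$, the trees that contain at most half of the leaves contribute $O(k)$.

At most one other tree exists, also when $k=1$. Condition on the $j$ nearest ancestors of an item and on the holes joining them, and contract this chain into one item, of arity at least~$j$. By~\ref{F1}, it lies in a root hole with probability at least $j/N$. The depth of an item thus exceeds~$j$ with probability at most $e^{-j^2/2N}$ (see~\cite{Add} for bounds of this kind). The largest depth has mean $O(\sqrt{N\log 2N})$, and~\eqref{eqnu} bounds the contribution of the remaining tree by $O(\sqrt N)$.
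\end{proof}

\subsection{Transferring an item to a root hole}

\begin{prop}\label{transfer}
Consider a uniform forest with $k\ge\max(2,\sqrt N)$, a root hole~$s$ and a Lipschitz function~$f$. Conditioning on the item in~$s$ and on its pattern changes the mean of~$f$ by~$O(1)$.
\end{prop}

\begin{proof}
Fix a leaf~$z$, another item~$u$ of arity~$d$, and a pattern~$\pi$ of~$u$. It is enough to couple the forest conditioned on having~$z$ in~$s$ with the forest conditioned on having $(u,\pi)$ in~$s$, at bounded expected distance.

Start from the former. Swap~$z$ with the subtree rooted at~$u$, and give~$u$ the pattern~$\pi$. This can be done by detaching the $d$ subtrees carried by~$u$ and putting them back afterwards. By~\ref{F2}, each of them is distributed as the first tree of the items other than $z$ and~$u$. By Proposition~\ref{cost}, the expected cost is bounded.

We have obtained a uniform forest conditioned on having $(u,\pi)$ in~$s$ and on $z$ not being a descendant of~$u$. Regard the holes of~$u$ and the other root holes as $k'=k-1+d$ root holes. The extra condition says that the tree containing~$z$ lies in one of $k-1$ specified holes. With probability $d/k'$, independently of the rest, swap this tree with the tree in a uniformly chosen hole of~$u$. Its position is now uniform among the $k'$ holes, so that the extra condition has disappeared. This step leaves the set of the $k'$ trees unchanged. By Proposition~\ref{cost}, its expected cost is at most $C\,(d/k')(k'+\sqrt N)=O(1)$.
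\end{proof}

\subsection{Revealing the forest}

Proposition~\ref{transfer} requires many roots, which we create as follows. Let $\mathcal D$ be a set of items of positive arity, with total arity~$D$. To \emph{dismantle}~$\mathcal D$, we detach the subtrees in the root holes and in the holes of the items of~$\mathcal D$, and we replace each item of~$\mathcal D$ with a new stem. We are left with the context, filled with fixed stems, and with a free forest of $k+D$ trees made of $N$ items.

This free forest is uniform, up to the order of its trees. Indeed, to reassemble it, view each tree as one item, whose holes are those of the elements of~$\mathcal D$ that its new stems stand for. There are always $k\,(k+D-1)!$ ways to do so. Performing the exchanges from the leaves to the roots shows that dismantling costs $O(U)$, where $U$ is the number of unmatched letters of the free forest. Note that $U$ is a Lipschitz function, with $\E U\le C(k+D+\sqrt N)$.

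\begin{thm}\label{forest}
For a uniform forest with $N$ items in any context, and any Lipschitz function~$f$, we have $f-\E f\preceq N$, with absolute constants.
\end{thm}

\begin{proof}
Fix $p\ge4$. Let $\Phi(N)$ be the supremum of $\|f-\E f\|_p$ over all contexts, all sets of at most~$N$ items and all Lipschitz functions. We know that $\Phi(N)\le CN$. Consider a forest with $N$ items and set $t=\sqrt{pN}$. We will choose absolute constants $\eps\in(0,1)$ and $A\ge3/\eps$. We may assume that $N\ge3At$, since otherwise $\|f-\E f\|_p\le CAt$.

\emph{Many roots.} Suppose first that $k\ge At$. Reveal, one at a time, the item in the first empty hole together with its pattern. After $i$ steps, what remains is a uniform forest with $N_i=N-i$ items and some number~$k_i$ of root holes, in a larger context. Stop at the first time~$\sigma$ at which $k_i<t$ or $N_i\le\eps N$, and let $\mathcal F_\sigma$ be the revealed information. By Proposition~\ref{transfer} and Azuma's inequality,
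\[
\big\|\E[f\mid\mathcal F_\sigma]-\E f\big\|_p\le Ct.
\]

By~\ref{F1}, the expected arity of the next item is at least $(N_i-k_i)/(N_i-1)$. The conditional mean of $k_{i+1}$ is thus at least $k_i(N_i-2)/(N_i-1)$, so that $k_i/(N_i-1)$ is a submartingale up to time~$\sigma$. Its martingale part has increments at most $8/(\eps N)$. It starts above $At/N$, and it ends below $2t/(\eps N)$ if $k_\sigma<t$. Azuma's inequality gives
\[
\P(k_\sigma<t)\le\eta^p,\qquad\text{where }\eta=\exp\big(-c(\eps A-2)^2\big).
\]
Conditioning on $\mathcal F_\sigma$ and distinguishing the two reasons for stopping, we obtain
\begin{equation}\label{eqmany}
\|f-\E f\|_p\le Ct+\Phi(\eps N)+\eta\,\Phi(N).
\end{equation}

\emph{Few roots.} If $k<At$, the total arity $N-k$ is at least $2At$. Dismantle a set of total arity $D\in[At,At+4]$. This changes~$f$ by $O(U)$, and $\E U=O(At)$. The bound~\eqref{eqmany} applies to the resulting forest, both for~$f$ and for~$U$.

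Altogether, there is a constant~$C_1$, independent of $\eps$ and~$A$, such that
\[
\Phi(N)\le C_1\big(A\sqrt{pN}+\Phi(\eps N)+\eta\,\Phi(N)\big).
\]
Choose $\eps$ with $4C_1\sqrt\eps\le1$, then $A$ with $2C_1\eta\le1$. Then $\Phi(N)\le2C_1A\sqrt{pN}+2C_1\Phi(\eps N)$. Since $\Phi$ vanishes below~$1$, iterating gives $\Phi(N)\le4C_1A\sqrt{pN}$.
\end{proof}

We also need to compare forests made of different items.

\begin{prop}\label{species}
Consider two uniform free forests with at most $N$ items each, the first one having $k$ trees. If their sets of items have a symmetric difference of size~$r$, the means of a Lipschitz function on them differ by $O(r+k+\sqrt N)$.
\end{prop}

\begin{proof}
The second forest has at most $k+3r$ trees. Set $D_0=r+\sqrt N+2$. If the common items have total arity less than~$D_0$, both forests have $O(r+k+\sqrt N)$ items and we are done. Otherwise, dismantle in both forests the same set of common items, of total arity in $[D_0,D_0+4]$. The expected cost is $O(r+k+\sqrt N)$.

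We then remove the items that are not common, one at a time. Each removal decreases the number of trees by at most one, so that it stays above $\sqrt N+2$. To remove~$u$, condition it to lie in the first root hole, detach its subtrees and delete it. The result is a uniform free forest on the other items. By Propositions~\ref{transfer} and~\ref{cost}, the mean has changed by~$O(1)$. In the end, the two forests have the same law.
\end{proof}

\section{Closing the trees into 3-connected maps}\label{secclose}

Throughout this section, we fix $x>0$ and denote by~$K_n$ the random graph of Theorem~\ref{main3}. That theorem is contained in the following one.

\begin{thm}\label{cores}
The sequence $(K_n)$ is good. Moreover, there is $\tau=\tau(x)>0$ such that the total weight of the rooted $3$-connected maps with $n$ edges is $\asymp n^{-5/2}\tau^{-n}$.
\end{thm}

\subsection{The closure}

Let us recall the construction of~\cite{FPS}. A \emph{binary tree} is a plane tree whose nodes have degree~$3$, counting dangling half-edges called stems. Its nodes are properly colored in black and white, and it is rooted at a stem. Whenever a stem is followed in the contour by three sides of full edges, we attach it to the end of the third one. This creates a quadrangular face and a new full edge. When this is no longer possible, we attach the remaining stems to a surrounding hexagon so that all inner faces are quadrangles.

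Suppose that the tree has $i$ black and $j$ white nodes. Choose one of the three black vertices of the hexagon, join it to the opposite vertex by a root edge drawn outside, and draw the black diagonal of each of the $i+j+4$ faces. We use the following two results of~\cite{FPS}; the second one rests on the asymptotic enumeration in~\cite{Ben}.
\begin{itemize}
\item Every rooted $3$-connected map with $i+3$ vertices and $j+3$ faces is formed by these diagonals for exactly $i+j+2$ choices of the tree and of the black vertex.
\item The proportion of choices that yield a $3$-connected map is bounded away from~$0$ when $i+j$ is large and $i/j$ stays in a compact subset of $(1/2,2)$.
\end{itemize}

Write $\op\op$ for a stem and $\cl$ for a side of an edge. The species $\mathsf b_l$ is then the contour of a black node with $l$ white children, and $\mathsf s$ is a stem of a white node. A binary tree is thus a free forest with one tree if its root node is black. If its root node is white, we delete this node and get a free forest with two trees.

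We define a graph $G(F)$ for any free forest~$F$. Every stem, whether an item or part of a pattern, has an inner and an outer side. A closing letter \emph{represents} the side it stands for, and the first letter of a stem represents the outer side of this stem. Consider a stem whose two letters are matched with letters that do not end their word. Its \emph{quadrangle} has four sides: the inner side of the stem, and the sides represented by the three letters that respectively follow the stem and its two partners. We glue these quadrangles along opposite sides of a same edge or stem, and we let $G(F)$ be the graph formed by their black diagonals.

A quadrangle is determined by five relations, and each relation serves at most one quadrangle. Removing a quadrangle costs $O(1)$ elementary operations. Hence $G$ multiplies distances by at most a constant. It clearly commutes with disjoint unions.

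When $F$ encodes a binary tree, these quadrangles are faces of its closure. Indeed, the factors that end at the two partners of a stem are each reduced to a single side by the local closures. If the next letter is a side, or begins a stem that is eventually closed, we get the announced face. Otherwise, two remaining stems are separated by two sides. They are attached to the same vertex of the hexagon, which gives the same face. All but $O(U)$ faces are obtained in this way, where $U$ is the number of unmatched letters of~$F$. The graph of all the diagonals is therefore within distance $O(U)$ of~$G(F)$.

\subsection{Counting the species}

Give the species $\mathsf s,\mathsf b_0,\mathsf b_1,\mathsf b_2$ the weights $w=1,x,2x,x$ and the sizes $m=0,1,2,3$, the size being the number of nodes. The minimum over $\beta>0$ of $\sum w\,\tau^{m}\beta^{d-1}$ increases continuously from $0$ to~$\infty$ with~$\tau$. Choose $\tau$ for which it equals~$1$, and let $\beta$ be the minimizer. Then $q=w\,\tau^m\beta^{d-1}$ is a probability vector on the species, with positive entries and mean arity~$1$. Let $1/\kappa$ be its mean size.

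Let $k\in\{1,2\}$, and let $\bn$ be a vector of species counts with $N$ items, size~$n$ and $k$ trees. By the cycle lemma, the corresponding unlabeled forests have total weight
\[
\beta^k\tau^{-n}\,\frac kN\,\P\big(\mathrm{Multinomial}(N,q)=\bn\big).
\]
By Stirling's formula, the last probability is at most $CN^{-3/2}\exp(-c|\bn-Nq|^2/N)$, and it is of order $N^{-3/2}$ when $|\bn-Nq|=O(\sqrt N)$. For given $n$ and~$k$, the vectors~$\bn$ range over the nonnegative points of a two-dimensional affine lattice passing within $O(1)$ of $\kappa nq$. They satisfy $N\asymp n$ and $|\bn-\kappa nq|\le C|\bn-Nq|$, because the size is a linear function of~$\bn$.

Summing over this lattice, the binary trees with $n$ nodes, weighted by~$x$ per black node, have total weight $\asymp n^{-3/2}\tau^{-n}$. Moreover, for a random one,
\begin{equation}\label{eqcounts}
|\bn-\kappa nq|\preceq n.
\end{equation}
An item of law~$q$ has on average $1/2$ white node, and between $1/4$ and~$1$ black node, both bounds being strict. So $i/j$ converges in probability to a point of $(1/2,2)$. The two quoted results now give the second statement of Theorem~\ref{cores}. They also show that $K_{n+4}$ is the closure of the random tree with $n$ nodes, conditioned on an event of probability at least~$c$.

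\subsection{Comparing with an independent sequence}

Let $W_N$ be a sequence of $N$ items with i.i.d.\ species of law~$q$. Call an item \emph{finished} if it starts a factor of~$W_N$ that lists a tree in depth-first order. The maximal such factors form a free forest $\For(W_N)$. Replacing these factors with any other trees preserves the decomposition. Hence, given its species counts, $\For(W_N)$ is uniform.

The partial sums of $d_u-1$ form a centered random walk with bounded steps. An item is unfinished if this walk never goes below its previous level afterwards, which has probability $O(l^{-1/2})$ for the $l$-th last item. So the mean number of unfinished items is $O(\sqrt N)$. The number of trees is at most three times this number, minus the final value of the walk, and it also has mean $O(\sqrt N)$.

Split $W_{N+N'}$ into its first $N$ and last $N'$ items. The two resulting forests are obtained from $\For(W_{N+N'})$ by detaching their trees and deleting items that are unfinished in the first part. By Lemma~\ref{exchange} and Proposition~\ref{cost}, the expected cost is $O(\sqrt{N+N'})$. It follows that $R_n=G(\For(W_{\lfloor\kappa n\rfloor}))$ satisfies~\eqref{G2}.

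\begin{proof}[End of the proof of Theorem~\ref{cores}]
Let $F$ encode the random binary tree with $n$ nodes, and let $f$ be a Lipschitz function of graphs. Given~$\bn$, the forest~$F$ is uniform. Theorem~\ref{forest} and Proposition~\ref{cost} give $U\preceq n$ and $f(G(F))-\E[f(G(F))\mid\bn]\preceq n$. The species counts of $\For(W_{\lfloor\kappa n\rfloor})$ are at mean distance $O(\sqrt n)$ from $\kappa nq$. By Proposition~\ref{species},
\[
\E[f(G(F))\mid\bn]=\E f(R_n)+O\big(|\bn-\kappa nq|+\sqrt n\big).
\]
Using~\eqref{eqcounts} and conditioning on $3$-connectivity, we get $f(K_{n+4})-\E f(R_n)\preceq n$. We conclude by Lemma~\ref{basic}.
\end{proof}

\section{Linking parts along a tree}\label{seclink}

To \emph{link} a plug to a slot, we identify their endpoints in one of the two possible ways, chosen with a fair coin, and we delete both edges. When both are loops, this identifies two vertices.

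A \emph{part} is a graph with exactly one plug. Let $P$ be a random part, $\xi$ its number of slots, and $P_a$ a copy of~$P$ conditioned on $\xi=a$. If this event has probability zero, $P_a$ is a fixed part with $a$ slots. Starting from~$P$, link an independent copy of~$P$ to each slot, and iterate. We call the resulting graph a \emph{tree of parts}, and its number of parts its \emph{size}.

\begin{thm}\label{link}
Assume that $\E\xi<1$, that $\P(\xi=a)\asymp a^{-5/2}$, and that $(P_a)$ is good. Then the tree of parts has size~$n$ with probability $\asymp n^{-5/2}$, and the trees~$T_n$ conditioned on having size~$n$ form a good sequence.
\end{thm}

We fix a Lipschitz function~$f$. For a graph~$Y$, let $L(Y)$ be obtained by linking plugs to slots along a uniform matching of maximal size, cycles being allowed. Set $g(Y)=\E f(L(Y))$. Changing one link costs $O(1)$ operations, and the matchings before and after the addition of a plug or a slot can be coupled so as to differ by $O(1)$ pairs. Hence $g$ is Lipschitz up to an absolute factor. Revealing the links one at a time, Azuma's inequality gives
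\begin{equation}\label{eqmatch}
f(L(Y))-g(Y)\preceq n\qquad\text{for any fixed $Y$ with at most $n$ plugs.}
\end{equation}

For $\ba=(a_1,\dots,a_n)$ with sum $S\le n$, we set
\[
Y(\ba)=P_{a_1}\sqcup\dots\sqcup P_{a_n}\sqcup P_{n-S}\qquad\text{and}\qquad\phi(\ba)=\E\,g(Y(\ba)).
\]
The last term, called the \emph{reservoir}, is deprived of its plug, so that $Y(\ba)$ has $n$ plugs and $n$ slots. By Lemma~\ref{basic} and~\eqref{eqmatch}, for each fixed~$\ba$,
\begin{equation}\label{eqfixed}
f(L(Y(\ba)))-\phi(\ba)\preceq n.
\end{equation}

\subsection{Trading parts against a stock}

The main step is to see that $\phi$ is concentrated, although the size of the reservoir is not.

\begin{prop}\label{stock}
Let $a_1,\dots,a_n$ be independent copies of~$\xi$, and let $M$ be a median of $\phi(\ba)$ given $S\le n$. Then, for all $t\ge0$,
\[
\P\big(S\le n,\ |\phi(\ba)-M|\ge t\big)\le Ce^{-ct^2/n}.
\]
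\end{prop}

\begin{proof}
We show that, for each $t\ge\sqrt n$, there is a number~$M_t$ with
\begin{equation}\label{eqMt}
\P\big(S\le n,\ |\phi(\ba)-M_t|\ge Ct\big)\le Ce^{-ct^2/n}.
\end{equation}
As $\P(S\le n)\ge1-\E\xi$, this forces $|M_t-M|\le Ct$ once $t/\sqrt n$ is large, and the proposition follows.

Let $\eps>0$ be a small constant. By Lemma~\ref{basic}, $\phi$ varies by $O(n)$, so we may assume that $t\le\sqrt\eps\,n$. Define $J\ge0$ by $2^J\le\eps(n/t)^2<2^{J+1}$.

\emph{Dissolving the large parts.} Let $\ba^\circ$ be obtained from~$\ba$ by replacing the entries that are at least~$2^J$ with~$0$. When $S\le n$, there are at most $n2^{-J}=O(t^2/n)$ of them. Merging these parts with the reservoir, Lemma~\ref{basic} gives
\[
\phi(\ba)=\phi(\ba^\circ)+O(t).
\]

\emph{Setting up the stock.} For $j<J$, let $e_j(a)\in\{0,1\}$ be the $j$-th binary digit of~$a$. Set
\[
\lambda_j=n\,\E\,e_j(a_1^\circ)\le Cn2^{-3j/2}\qquad\text{and}\qquad b_j=t\,2^{-j/2}\,2^{-\min(j,J-j)/8}.
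\]
Let $\Omega$ be the set of vectors~$\ba^\circ$ such that $|\sum_ie_j(a_i^\circ)-\lambda_j|\le b_j$ for all $j<J$. Both $b_j^2/\lambda_j$ and~$b_j$ are at least $c\,(t^2/n)\,2^{\min(j,J-j)/4}$. Bernstein's inequality and a union bound give $\P(\ba^\circ\notin\Omega)\le Ce^{-ct^2/n}$.

The stock consists of $\lceil\lambda_j+b_j\rceil$ pieces of size~$2^j$, for each $j<J$. Its total size is at most
\[
n\,\E\xi+Ct2^{J/2}+2^J\le n\,(\E\xi+C\sqrt\eps).
\]
We fix~$\eps$ so that this is at most~$n$, and we write the total size as $n-r$. If $\ba^\circ\in\Omega$, paying for each~$a_i^\circ$ according to its binary digits leaves
\[
\ell_j=\lceil\lambda_j+b_j\rceil-\sum_ie_j(a_i^\circ)\in[0,2b_j+1]
\]
pieces of size~$2^j$. Let $\psi(\ba^\circ)$ be the mean of~$g$ on the union of the~$P_{a_i^\circ}$, of $\ell_j$ copies of~$P_{2^j}$ for each~$j$, and of~$P_r$.

We claim that $\psi(\ba^\circ)=\phi(\ba^\circ)+O(t)$ on~$\Omega$. By Lemma~\ref{basic}, merging together the leftover pieces of each size costs $C\sum_j\ell_j2^{j/2}=O(t)$. The leftover pieces of size at most~$2^j$ have total size $O(n2^{-(J-j)/2})$. Merging the classes by increasing~$j$, and finally with~$P_r$, thus costs $O(\sqrt n)$. This rebuilds the reservoir.

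\emph{Trading.} By~\eqref{G2}, trading $P_a$ for~$P_0$ and the pieces given by the binary digits of~$a$ changes the mean of~$g$ by $O(\sqrt a)$. Let $\mathbf u,\mathbf v\in\Omega$. First return to the stock all the parts~$P_{u_i}$ with $u_i\neq v_i$, then buy the corresponding parts~$P_{v_i}$. The stock never runs out, since it is nonnegative at the end. Thus
\[
|\psi(\mathbf u)-\psi(\mathbf v)|\le C\sum_{i\,:\,u_i\neq v_i}\big(\sqrt{u_i}+\sqrt{v_i}\big).
\]
The right-hand side is a metric, so $\psi$ extends to $\{0,\dots,2^J-1\}^n$ with the same bound. The increments of the Doob martingale of $\psi(\ba^\circ)$ are then at most $C(1+\sqrt{a_i^\circ})\le Cn/t$, and their conditional variances are bounded since $\E\xi<\infty$. By Bernstein's inequality, $\psi(\ba^\circ)$ deviates from its mean~$M_t$ by~$t$ with probability at most $2e^{-ct^2/n}$. This proves~\eqref{eqMt}.
\end{proof}

\subsection{Conditioning on a single tree}

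By the cycle lemma, the tree of parts has size~$n$ with probability $\P(S=n-1)/n$. We sample~$T_n$ by conditioning $\ba$ on $S=n-1$, and linking $P_{a_1},\dots,P_{a_n}$ along a uniform matching without cycles.

\paragraph{The sizes.}
We use the classical principle of one big jump. With probability bounded below, $a_1,\dots,a_{n-1}$ have sum at most $(1+\E\xi)n/2$ and are all smaller than $(1-\E\xi)n/4$. Choosing the index and the value of the remaining entry gives $\P(S=n-1)\ge cn^{-3/2}$.

On the other hand, $\E[\xi^2\mathbf 1_{\{\xi<n\}}]=O(\sqrt n)$. By Bennett's inequality, $\P(S=n-1,\ \max_i a_i<\theta n)=O(n^{-3})$ for a small enough constant $\theta>0$.

Suppose now that $S=n-1$ and $a_n\ge\theta n$. Then $a_n$ is determined by the other entries, and its value has probability $O(n^{-5/2})$. By~\eqref{G2}, replacing it with~$0$ changes~$\phi$ by $O(\sqrt n)$. As $\P(\xi=0)>0$, Proposition~\ref{stock} applies to the modified vector. Summing over the position of the large entry, we get
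\[
\P\big(S=n-1,\ |\phi(\ba)-M|\ge t\big)\le Cn^{-3}+Cn^{-3/2}e^{-ct^2/n}.
\]
For $t=0$, this completes the proof of the first statement of Theorem~\ref{link}. Using also Proposition~\ref{stock} directly, we obtain
\begin{equation}\label{eqsizes}
\P\big(|\phi(\ba)-M|\ge t\ \big|\ S=n-1\big)\le Ce^{-ct^2/n}+C\min\big(n^{-3/2},\,n^{3/2}e^{-ct^2/n}\big)\le Ce^{-ct^2/2n}.
\end{equation}

\paragraph{The matching.}
We remove the constraint on cycles with Joyal's bijection~\cite{Joy}. In one of the $(n-1)!$ matchings without cycles, mark either the free plug or one of the $n-1$ slots. In the first case, do nothing. In the second case, unlink the marked slot and consider the path of parts leading to it from the root. Cut this path before each part whose index exceeds all the previous ones, and close each segment into a cycle. This is a bijection onto all the $n!$ matchings.

If there are $Z$ cycles, then $O(1+Z)$ links have changed. Given the parts and slots lying on cycles, $Z$ is the number of cycles of a uniform permutation. So $Z\le n$ and $\E\,2^Z\le n+1$, whence $Z\preceq n$. When $S=n-1$, the reservoir is a copy of~$P_1$, whose removal changes $\phi$ by~$O(1)$. Lemma~\ref{basic}, \eqref{eqmatch} and~\eqref{eqsizes} now yield
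\begin{equation}\label{eqT}
f(T_n)-M\preceq n.
\end{equation}

\subsection{Splitting in two}

It remains to prove~\eqref{G2}, for which we use an auxiliary sequence. Take i.i.d.\ trees of parts, and condition on the existence of~$k$ such that the first $k$ trees have total size~$n$. By the renewal theorem, this event has probability at least~$c$. Link these trees to the slots of an independent unplugged copy of~$P_k$, in uniformly random order, and call the result~$R_n$.

By the cycle lemma, $R_n$ is distributed as $L(Y(\ba))$, for i.i.d.\ entries, conditioned on $S<n$ and on the absence of cycles. This event has the same probability as the previous one. Hence~\eqref{eqfixed} and Proposition~\ref{stock} give
\begin{equation}\label{eqR}
f(R_n)-M\preceq n.
\end{equation}
By~\eqref{eqT}, \eqref{eqR} and Lemma~\ref{basic}, Theorem~\ref{link} follows from the next lemma.

\begin{lem}
The sequence $(R_n)$ satisfies~\eqref{G2}.
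\end{lem}

\begin{proof}
Consider the $k$ trees defining $R_{n+n'}$. Given~$k$, they are exchangeable. For a partition~$\pi$ of $\{1,\dots,k\}$ into intervals, link the trees of each block~$I$ to a separate unplugged copy of~$P_{|I|}$, in uniformly random order. Let $h(\pi)$ be the mean of~$f$ on the resulting graph, given the sequence of trees.

Suppose that $\pi'$ is obtained from~$\pi$ by splitting a block~$I$ in two, and shuffle the trees of~$I$ uniformly. This does not affect~$h(\pi)$. For~$\pi'$, it amounts to matching these trees uniformly with all the slots of two copies. Property~\eqref{G2} for $(P_a)$ thus shows that the average of $h(\pi')$ is $h(\pi)+O(\sqrt{|I|})$. A transposition changes $h(\pi')$ by~$O(1)$, so that, by Azuma's inequality,
\begin{equation}\label{eqsplit}
h(\pi')-h(\pi)\preceq|I|.
\end{equation}

For $1\le j<k$, start from the partition $\pi_\circ$ with one block, and halve the block containing $j$ and $j+1$ until they are separated. Call the result~$\pi_j$. As $j$ varies, the $l$-th halving involves at most $2^l$ different pairs $(\pi,\pi')$, each with $|I|=O(k2^{-l})$. By~\eqref{eqsplit},
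\[
\E\max_j|h(\pi_j)-h(\pi_\circ)|\le C\sum_{l\ge1}\sqrt{l\,2^{-l}(n+n')}=O(\sqrt{n+n'}).
\]

Now condition on the existence of~$j$ such that the first $j$ trees have total size~$n$. This has conditional probability at least~$c$. By the previous display and~\eqref{eqR}, the mean of $h(\pi_j)$ for this~$j$ is then $\E f(R_{n+n'})+O(\sqrt{n+n'})$.

Under the new conditioning, the two groups of trees are those of independent copies of $R_n$ and~$R_{n'}$. Given $j$ and~$k$, each group is exchangeable. On each side of~$j$, we merge the blocks of~$\pi_j$, starting with the closest ones. The lengths involved are bounded by a geometric sequence, so~\eqref{eqsplit} shows that the mean changes by $O(\sqrt{n+n'})$. The final mean is $\E f(R_n\sqcup R_{n'})$.
\end{proof}

\section{Assembling planar graphs}\label{secgraphs}

Let $B$ be the exponential generating function of labeled $2$-connected planar graphs, the single edge included, and let $\rho$ be its radius of convergence. We use the following enumerative results.
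\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} We have $[z^n]B(z)\asymp n^{-7/2}\rho^{-n}$, by~\cite{BGW}.
\item\label{E2} We have $\rho B''(\rho)<1$, and the number of labeled connected planar graphs on $n$ vertices is $\asymp n^{-7/2}\gamma^nn!$ for some $\gamma>0$, by~\cite{GN}.
\end{enumerate}

\subsection{From 3-connected maps to networks}

A \emph{network} is a simple graph with two ordered poles and labeled inner vertices, which becomes a $2$-connected planar multigraph when an extra edge is added between the poles. Adding this edge only when it is absent gives a two-to-one correspondence between networks with $n\ge1$ inner vertices and $2$-connected planar graphs on $n+2$ vertices with a distinguished oriented edge, whose ends are unlabeled.

Give a network with $V$ inner vertices the weight $\rho^V/V!$. A $2$-connected planar graph on $n\ge3$ vertices has between $n$ and $3n$ edges. So~\ref{E1} shows that the total weight~$D$ of networks is finite, and that a random network chosen according to these weights satisfies
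\begin{equation}\label{eqV}
\P(V=n)\asymp n^{-5/2}.
\end{equation}

The classical decomposition of networks~\cite{BGW,GN} translates into the following branching description~\cite{Fus}, in which all the choices are independent.
\begin{itemize}
\item A network is the parallel composition of an edge, present with probability $1/2$, and of Poisson numbers of series networks and of polyhedral networks, conditioned on being nonempty.
\item A series network is a network followed, in series, by a network conditioned on not being a series network.
\item A polyhedral network is obtained from a rooted $3$-connected map, called a \emph{core}, by deleting the root edge and substituting a network for every other edge. The core is chosen with probability proportional to $\rho^{\#\mathrm{vertices}}D^{\#\mathrm{edges}}$.
\end{itemize}
Run this procedure, but put a slot in place of the first factor of each series network and of each network substituted in a core. Join the poles by a plug. This defines a random part~$P$. The law of a network is invariant under exchanging its poles, so that the random network is the associated tree of parts, up to its plug.

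Let us check the hypotheses of Theorem~\ref{link}. A part with $v$ inner vertices has between $v$ and $3v$ slots. The size~$N$ of the tree therefore satisfies
\begin{equation}\label{eqNV}
V\le N\le3V+1.
\end{equation}
By~\eqref{eqV}, $\E N<\infty$, whence $\E\xi<1$.

The series networks met while building~$P$ form a branching process whose offspring law is a conditioned Poisson law. Each of them contributes an inner vertex, so that their total number~$b$ has finite mean. This process is thus subcritical. Consequently, $b$ and the number~$J$ of cores in~$P$ have exponential tails. The cores are i.i.d.\ and independent of $(J,b)$, and $P$ is within distance $C(1+J+b)$ of their disjoint union, in which all the edges are regarded as slots.

By Theorem~\ref{cores} with $x=\rho$, a core has $a$ slots with probability $\asymp a^{-5/2}(D/\tau)^a$. Hence $D\le\tau$. If $D<\tau$, then $\xi$ and therefore~$N$ would have exponential tails, contradicting~\eqref{eqV}. So $D=\tau$. Theorem~\ref{cores} and Lemma~\ref{gather} show that $\P(\xi=a)\asymp a^{-5/2}$ and that $(P_a)$ is good.

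By Theorem~\ref{link}, $\P(N=m)\asymp m^{-5/2}$, and the networks~$T_m$ conditioned on $N=m$ form a good sequence.

\subsection{Fixing the number of vertices}

\begin{prop}\label{blocks}
The uniform labeled $2$-connected planar graphs, indexed by their number of vertices, form a good sequence.
\end{prop}

\begin{proof}
The number of vertices is Lipschitz and additive under~$\sqcup$. By~\eqref{G2}, $v_m=\E V(T_m)$ satisfies $v_{a+b}=v_a+v_b+O(\sqrt{a+b})$. The limit of $2^{-l}v_{2^lm}$ as $l\to\infty$ thus exists, is additive in~$m$, and is within $O(\sqrt m)$ of~$v_m$. So $v_m=\mu m+O(\sqrt m)$, with $\mu\in[1/3,1]$ by~\eqref{eqNV}.

Fix~$n$, a Lipschitz function~$f$ and $t\ge0$. Set $m_0=\lfloor n/\mu\rfloor$, and let $\mathcal S$ be the set of networks with $V=n$ and $|f-\E f(T_{m_0})|\ge t$. Let $\mathcal S^+$ be the set of networks within distance $C\sqrt n$ of~$\mathcal S$. Take $n\le m\le3n+1$. On~$\mathcal S^+$, we have
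\[
|V-v_m|\ge\mu|m-m_0|-C\sqrt n\qquad\text{and}\qquad|f-\E f(T_m)|\ge t-C|m-m_0|-C\sqrt n,
\]
the latter by Lemma~\ref{basic}. Applying~\eqref{G1} to~$V$ or to~$f$ gives
\begin{equation}\label{eqplus}
\P(T_m\in\mathcal S^+)\le C\exp\Big(-c\,\frac{t^2+(m-m_0)^2}{n}\Big).
\end{equation}

We now gain a factor $\sqrt n$ by passing from $\mathcal S^+$ to~$\mathcal S$. Consider two specific parts with five slots: the core~$K_4$ alone, which has two inner vertices, and some part without a core, which has five. Both have positive probability. The parts of~$T_m$ are i.i.d.\ parts conditioned on an event of polynomial probability. Hence, outside an event of probability $Ce^{-cn}$, the number~$s$ of parts of these two kinds is at least~$cn$.

Condition on everything except which of these $s$ parts are of the first kind. They form a binomial random subset of $\{1,\dots,s\}$, and the constraint $V=n$ allows at most one cardinality~$i$. Let $\alpha$ be the proportion of subsets of cardinality~$i$ that lead to~$\mathcal S$. Adding or removing uniformly chosen elements shows that, for $|i'-i|\le\sqrt n$, a proportion at least~$\alpha$ of the subsets of cardinality~$i'$ lead to~$\mathcal S^+$. Going from~$i$ toward the mode of the binomial law, we find $c\sqrt n$ such values~$i'$, each at least $c$ times as likely as~$i$. Thus
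\[
\P(T_m\in\mathcal S)\le Cn^{-1/2}\,\P(T_m\in\mathcal S^+)+Ce^{-cn}.
\]

Multiply by $\P(N=m)=O(n^{-5/2})$, sum over~$m$ using~\eqref{eqplus}, and divide by~\eqref{eqV}. The uniform network with $n$ inner vertices belongs to~$\mathcal S$ with probability at most $Ce^{-ct^2/n}+Ce^{-cn}$. The last term is absorbed by the first one, because $\mathcal S$ is empty for $t>Cn$. The sequence $(T_{\lfloor n/\mu\rfloor})$ satisfies~\eqref{G2}, so Lemma~\ref{basic} shows that the uniform networks form a good sequence.

Joining the poles gives a $2$-connected planar graph on $n+2$ vertices, biased by its number of edges. The uniform law has a bounded density with respect to this one, which ends the proof.
\end{proof}

\subsection{From blocks to graphs}

\begin{proof}[Proof of Theorem~\ref{main}]
The $2$-connected case is Proposition~\ref{blocks}.

Choose a vertex-rooted $2$-connected planar graph with $a\ge1$ labeled non-root vertices, with probability proportional to $\rho^a/a!$. By~\ref{E1}, the value~$a$ has probability $\asymp a^{-5/2}$. Put a slot, in the form of a loop, at each non-root vertex. Conditioned on~$a$, these graphs form a good sequence, by Proposition~\ref{blocks} and the remarks following Lemma~\ref{basic}.

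Take a Poisson number of such blocks, of mean $B'(\rho)$, and identify their roots with one vertex carrying a plug, also a loop. By Lemma~\ref{gather} and~\ref{E2}, this random part satisfies the hypotheses of Theorem~\ref{link}, its mean number of slots being $\rho B''(\rho)$. By the decomposition of a connected graph into blocks, the tree of parts of size~$n$ is the uniform rooted connected planar graph on $n$ labeled vertices. Rooting creates no bias, so the uniform connected planar graphs form a good sequence.

Finally, give a connected planar graph on $a$ labeled vertices the weight $\gamma^{-a}/a!$. The uniform planar graph is the union of a Poisson number of independent components with these weights, conditioned on having $n$ vertices. By~\ref{E2} and Lemma~\ref{gather}, it forms a good sequence. In each case, \eqref{G1} is the desired inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
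Theorem~\ref{main} gives $\E e^{\lambda(f(G_n)-\E f(G_n))}\le e^{C\lambda^2n}$ for every Lipschitz~$f$. The function $f=\delta(\cdot,\mathcal S)$ vanishes on~$\mathcal S$, so Chernoff's bound yields $\E f(G_n)\le C\sqrt{nh}$, and~(\textit i) follows. By the theorem of Bobkov and G\"otze~\cite{BG}, the same bound on exponential moments is equivalent to~(\textit{ii}).

For~(\textit{iii}), let $W$ be the smallest expected distance in a coupling. By Jensen's inequality, the relative entropy satisfies $h\le\beta\,(\E f(G')-\E f(G_n))\le|\beta|\,W$. By~(\textit{ii}), $W^2\le Cn|\beta|\,W$.
\end{proof}

\section{Open questions and further discussion}\label{secopen}

Our distance counts the splitting of a vertex as a single operation. Some parameters, such as the size of a maximum cut, vary by at most one when an edge is deleted but are not Lipschitz in our sense. They are Lipschitz up to a factor $O(\Delta)$ on planar graphs with $n$ vertices and maximum degree at most~$\Delta$. The maximum degree of the uniform planar graph is $O(\log n)$ with high probability~\cite{MR}, so Theorem~\ref{main} bounds their fluctuations by $O(\sqrt n\log n)$ in probability. We do not know how to remove this logarithm.

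Theorem~\ref{link} makes no use of planarity. It should apply to other classes of graphs that are determined by their $3$-connected components and have the same counting exponents. Unlabeled planar graphs, and planar graphs with a prescribed degree sequence, are not covered by our arguments.

Finally, Corollary~\ref{cor} describes the neighborhoods of a set at distance~$\sqrt n$ and beyond. One may ask whether a set of probability~$1/2$ always has a boundary of probability at least $c/\sqrt n$, as in the discrete cube. This would require performing the exchanges by elementary steps, in such a way that all the intermediate graphs remain typical.

\end{document}
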